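\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Pseudofree actions on $S^2\times S^2$]{A short proof of the classification of groups which act pseudofreely on $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An action of a finite group on a closed manifold is \emph{pseudofree} if
each nontrivial element has only finitely many fixed points. McCooey's
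theorem says that a finite group with a locally linear, orientation
preserving, pseudofree action on $S^2\times S^2$ also has a linear one,
with the same representation on homology. We give a short,
self-contained proof. The linear actions come from induced
representations. Apart from a parity argument for involutions, the
restrictions on a general action come from counting fixed points and from
one duality formula for the orders of the abelianized isotropy groups.
\end{abstract}

\maketitle

\section{Introduction}

By the Lefschetz theorem, a homologically trivial homeomorphism of a
closed, simply connected four-manifold has a fixed point. The most one
can ask of a finite group of such homeomorphisms is therefore that it act
\emph{pseudofreely}: every nontrivial element should have a finite fixed
set. Edmonds~\cite{Edmonds} showed that when $b_2\ge 3$, a locally linear
action of this kind forces the group to be cyclic. On $S^2\times S^2$
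there is more room, since every finite subgroup of $SO(3)$ acts
pseudofreely by the diagonal action.

McCooey~\cite{McCooey} determined the finite groups with a locally linear,
orientation preserving, pseudofree action on $S^2\times S^2$, with no
assumption about the action on homology. His main theorem is that these
groups, together with their homology representations, all occur among the
linear actions. For related work, see \cite{Kulkarni,Spheres} on spheres
and \cite{HP,Mishra} on more general four-manifolds. We know of no proof
of McCooey's theorem other than the original one. That proof classifies
extensions of polyhedral groups and realizes them family by family. It
then quotes a theorem on isotropy groups from another paper, and excludes
the remaining groups by several separate calculations with group
cohomology and spectral sequences.

The proof given here, of the full statement (Theorem~\ref{main}), needs
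neither the classification of extensions nor those calculations. Given a
subgroup $H$, choose a point $x$ in each singular $H$-orbit and multiply
the orders of the abelianized isotropy groups $H_x^{\ab}$. If $H$ acts
trivially on homology, or contains an element acting as $-1$ on $H_2$,
then Poincar\'e duality shows that this product is a perfect square, and
gives a formula for its square root. This one fact does almost all of the
work. It shows that the isotropy groups of a homologically trivial action
are cyclic, it bounds their normalizers, and it yields both restrictions
involving elements which act as $-1$.

Several ingredients are borrowed. The four conditions which organize the
proof, and the reduction to the orbit count for $S^2$, are McCooey's. He
also uses the homology sequence of the punctured orbit space in one case
\cite[Theorem~4.6]{McCooey}.\footnote{Numbered references to
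\cite{McCooey} follow the arXiv version.} The duality formula,
Lemma~\ref{duality}, is familiar from knot concordance \cite{CG,OS}.
Lemma~\ref{polyhedral} is classical; compare \cite{Kulkarni} and
\cite[Lemma~4.4]{McCooey}. The semifree case of Lemma~\ref{cyclic} is due
to Edmonds~\cite{Edmonds}, and Proposition~\ref{three} is a special case
of a theorem of Bredon~\cite[VII.7]{Bredon}. All of these are proved
below, so that only textbook results are quoted. Our contribution is to
apply the duality formula to suitable subgroups in place of the separate
cohomological arguments, and to construct the linear actions uniformly.

The paper is arranged as follows. Section~\ref{groups} states the four
conditions and shows how to recognize a polyhedral group.
Section~\ref{linear} constructs a linear action whenever the conditions
hold. Section~\ref{nonlinear} shows that they hold for every locally
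linear action, and the main theorem follows.

\section{Group theory}\label{groups}

Write $M=S^2\times S^2$. All groups which act are finite, and homology has
integer coefficients. In the standard basis of $H_2(M)$, an isometry of
the intersection form permutes the four primitive isotropic vectors
$\pm(1,0)$, $\pm(0,1)$. The group of isometries is therefore
\[
\Gamma=\{\pm1,\pm\sigma\}\cong\Z_2\times\Z_2,\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
An orientation preserving action of $G$ on $M$ induces a homomorphism
$\varphi\colon G\to\Gamma$. For any such homomorphism, put
\[
K=\ker\varphi,\qquad A=\varphi^{-1}(\{\pm1\}).
\]
Each step of $K\le A\le G$ has index at most $2$, and $g^2\in K$ for all
$g\in G$. A finite group is \emph{polyhedral} if it embeds in $SO(3)$. The
polyhedral groups are the cyclic groups, the dihedral groups $D_n$ of
order $2n$ ($n\ge2$), and the permutation groups $\Alt_4$, $\Sym_4$,
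$\Alt_5$.

\begin{defn}
The pair $(G,\varphi)$ is \emph{allowable} if:
\begin{enumerate}
\item[(C1)] $K$ is polyhedral.
\item[(C2)] If $A\ne K$, then $K$ is cyclic and $A$ is abelian.
\item[(C3)] $G\setminus A$ contains no involution.
\item[(C4)] No involution in $A\setminus K$ commutes with an element of
$G\setminus A$.
\end{enumerate}
\end{defn}

These are the conditions of \cite[Corollary~3.10]{McCooey}, written
symmetrically in $\sigma$ and $-\sigma$. To verify (C1) we will use the
following form of the usual count of rotation axes.

\begin{lem}\label{polyhedral}
Let $K\ne1$ be a finite group, and let $\cC$ be a conjugation invariant
family of nontrivial cyclic subgroups such that each nontrivial element
lies in exactly one member. Suppose that $w(C)=|N_K(C):C|\le2$ for all
$C\in\cC$. Form a list $(n_1,\dots,n_s)$, the \emph{type}, by entering
$|C|$ exactly $2/w(C)$ times for each conjugacy class in $\cC$. Then, up
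to order, the type and the group appear in this table:
\[
\begin{array}{c|ccccc}
\text{type}&(n,n)&(2,2,n)&(2,3,3)&(2,3,4)&(2,3,5)\\ \hline
K&\Z_n&D_n&\Alt_4&\Sym_4&\Alt_5
\end{array}
\]
\end{lem}

\begin{proof}
The class of $C$ has $|K|/(w(C)|C|)$ members. Counting the nontrivial
elements of $K$ and multiplying by $2/|K|$ gives
\[
2-\frac2{|K|}=\sum_{j=1}^s\Bigl(1-\frac1{n_j}\Bigr).
\]
Thus $s=2$ or $3$. If $s=2$, then $n_1=n_2=|K|$ and $K$ is cyclic. If
$s=3$, then $\sum1/n_j=1+2/|K|$. The solutions are the last four types in
the table, with $|K|=2n$, $12$, $24$, $60$.

If $h\in N_K(C)\setminus C$, then $h^2$ lies both in $C$ and in the member
containing $h$, so $h^2=1$. Hence $N_K(C)$ is dihedral when $w(C)=2$. This
settles type $(2,2,n)$, where a member of order $n$ has index $2$.

In types $(2,3,3)$ and $(2,3,4)$, the members $C$ of order $3$ are Sylow
subgroups and so form one class. Thus $N_K(C)$ is $\Z_3$ or $D_3$
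respectively, and has index $4$. The kernel of the action on $K/N_K(C)$ is
normal in $N_K(C)$. If it were nontrivial, $C$ would be its only subgroup
of order $3$, and would be normal in $K$. So $K$ embeds in $\Sym_4$, and
its order identifies it.

In type $(2,3,5)$ there are $15$, $20$ and $24$ elements of orders $2$,
$3$ and $5$. A normal subgroup contains all or none of the elements of
each order. Since none of $16,21,25,36,40,45$ divides $60$, the group $K$
is simple of order $60$, and hence is $\Alt_5$.
\end{proof}

\section{The linear case}\label{linear}

An action on $M\subset\R^3\times\R^3$ is \emph{linear} if it is the
restriction of an orthogonal action on $\R^6$. As in \cite{McCooey}, this
includes the switch of factors, which preserves the orientation of $M$
although it has determinant $-1$.

\begin{prop}\label{construction}
If $(G,\varphi)$ is allowable, then $\varphi$ is induced by a linear,
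orientation preserving, pseudofree action of $G$ on $M$.
\end{prop}

\begin{proof}
Write $\varepsilon\colon A\to\{\pm1\}$ for the restriction of $\varphi$.
We first choose $\rho\colon A\to O(3)$, faithful on $K$, with
$\det\rho=\varepsilon$. If $A=K$, take any embedding in $SO(3)$, using
(C1). If $A\ne K$, use (C2) to extend a faithful character of $K$ to
$\chi\colon A\to U(1)$, and let $\rho=\rho_\chi=\chi\oplus\varepsilon$ act
on $\C\oplus\R$.

Two representations with these properties define a product action of $A$
on $M$. It induces $\varphi|_A$, and each nontrivial element of $K$ has
four fixed points. An element $u\in A\setminus K$ has a fixed point on
$S^2$ under $\rho_\chi$ only if $\chi(u)=1$. So when $A\neq K$,
\begin{equation}\label{kernels}
\rho_\chi\times\rho_{\chi'}\text{ is pseudofree if }
\ker\chi\cap\ker\chi'=1 .
\end{equation}

\smallskip\noindent\textbf{Case 1:} $G=A$.
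Use $\rho\times\rho$ if $A=K$, and $\rho_\chi\times\rho_{\varepsilon\chi}$
otherwise. Here \eqref{kernels} applies because
$\ker\chi\cap\ker\varepsilon\chi=\ker\chi\cap K=1$.

\smallskip\noindent\textbf{Case 2:} $G\ne A$.
Choose $q\in G\setminus A$, write $\varphi(q)=\eta\sigma$ with
$\eta=\pm1$, and set
\[
a(x,y)=\bigl(\rho(a)x,\ \rho(q^{-1}aq)y\bigr)\quad(a\in A),\qquad
q(x,y)=\eta\,\bigl(\rho(q^2)y,\ x\bigr).
\]
This is the representation of $G$ induced from $\rho$, multiplied by the
sign character of $G/A$ if $\eta=-1$. It preserves $M$, and it induces
$\varphi$ because $\rho(q^2)\in SO(3)$.

The action of $A$ is pseudofree. This is clear if $A=K$. Otherwise
$\ker\chi$ meets $K$ trivially, so it is either trivial or generated by an
involution $u\in A\setminus K$. By (C4), $quq^{-1}\ne u$, so
\eqref{kernels} applies with $\chi'(a)=\chi(q^{-1}aq)$. Finally, if
$g\in G\setminus A$, then $g^2$ is a nontrivial element of $K$ by (C3),
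and so $\Fix(g)\subset\Fix(g^2)$ is finite.

\smallskip
In both cases the action preserves the intersection form, and hence the
orientation.
\end{proof}

\begin{rem}
The main theorem does not require a list of the allowable pairs, but the
families of \cite[Theorem~3.9]{McCooey} are easy to recover. If $G=A$,
then either $G=K$ is polyhedral, or $K=\Z_n$ and $G$ is $\Z_{2n}$ or
$\Z_n\times\Z_2$. If $G\ne A=K$, then $G$ is a nonsplit extension of $K$
by $\Z_2$. Here $K$ is cyclic or dihedral, since an extension of $\Alt_4$,
$\Sym_4$ or $\Alt_5$ by $\Z_2$ is a direct product, $\Sym_4$ or $\Sym_5$.

If $\varphi$ is onto, then $G=\Z_r\rtimes S$, where $r$ is odd, $S$ is a
$2$-group, and $S\cap A$ centralizes $\Z_r$. If $S$ has only one
involution, it is generalized quaternion. Otherwise it contains an
involution $u\in A\setminus K$. For $q\in S\setminus A$, (C4) gives
$q^{-1}uq=uz$, where $z$ is the involution of $K$. Then $(qu)^2=q^2z$, so
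$q^2\ne1,z$ by (C3). Thus $\langle S\cap K,q\rangle$ has one involution
and is not quaternion, so it is cyclic. Hence $S=\langle q,u\rangle$, with
$uqu=qz$, is the modular group of order at least $16$.
\end{rem}

\section{The nonlinear case}\label{nonlinear}

From now on $G$ acts on $M$ locally linearly and pseudofreely, preserving
orientation. We show that $(G,\varphi)$ is allowable.

Near a point $x$, the isotropy group $G_x$ acts by an orthogonal
representation on $\R^4$ in which no nontrivial element has eigenvalue
$1$. Each fixed point of an element $g\ne1$ therefore has index
$\operatorname{sign}\det(1-g)=+1$, and the Lefschetz theorem gives
\begin{equation}\label{lefschetz}
|\Fix(g)|=2+\tr\varphi(g)=
\begin{cases}
4&\text{if }g\in K\setminus\{1\},\\
0&\text{if }g\in A\setminus K,\\
2&\text{if }g\in G\setminus A.
\end{cases}
\end{equation}
In particular, \emph{all nontrivial elements of a cyclic subgroup of $K$
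have the same four fixed points}, namely those of a generator.

Our main tool rests on the following consequence of duality.

\begin{lem}\label{duality}
Let $Y$ be a compact, connected, oriented topological four-manifold with
$H_1(Y)$ and $H_1(\partial Y)$ finite. Let $I$ be the image of
$H_1(\partial Y)\to H_1(Y)$, and let $d$ be the absolute value of the
determinant of the intersection form on $H_2(Y)/\Tors$, with $d=1$ if this
group is zero. Then
\[
|H_1(\partial Y)|=d\,|I|^2 .
\]
\end{lem}

\begin{proof}
Since $H_2(\partial Y)\cong H^1(\partial Y)=0$, there is an exact sequence
\[
0\to H_2(Y)\xrightarrow{\ j\ }H_2(Y,\partial Y)\to H_1(\partial Y)\to I\to0 .
\]
Duality and universal coefficients give
\begin{align*}
\Tors H_2(Y,\partial Y)&\cong\Tors H^2(Y)\cong H_1(Y),\\
\Tors H_2(Y)&\cong\Tors H^2(Y,\partial Y)\cong\Tors H_1(Y,\partial Y)
\cong H_1(Y)/I,
\end{align*}
the last because $H_0(\partial Y)$ is free. So on torsion subgroups $j$ is
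an injection of index $|I|$. Modulo torsion, $j$ is the adjoint of the
intersection form, and is an injection of index $d$. Thus
$|\coker j|=d\,|I|$, and the formula follows.
\end{proof}

\begin{defn}
For $H\le G$, choose one point $x$ in each singular $H$-orbit (an orbit
with nontrivial isotropy), and put
\[
P(H)=\prod_x|H_x^{\ab}| .
\]
Let $I(H)\le H^{\ab}$ be the subgroup generated by the images of the
groups $H_x$.
\end{defn}

\begin{prop}\label{square}
Let $H\le G$.
\begin{enumerate}
\item[(a)] If $-1\in\varphi(H)$, then $P(H)=|I(H)|^2$.
\item[(b)] If $H\le K$, then $P(H)$ is a perfect square. If moreover
$H\ne1$ fixes a point, then $P(H)=|H|^2\,|I(H)|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Remove from $M$ an $H$-invariant family of small open balls, round in
linear charts and with disjoint closures, centered at the singular points
of $H$. The remaining manifold $X$ is simply connected, has the same $H_2$
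and intersection form as $M$, and carries a free $H$-action. Let
$\pi\colon X\to Y=X/H$ be the covering. Then $\pi_1(Y)=H$, and
$\partial Y$ has one component $S^3/H_x$ for each singular orbit. By
Lemma~\ref{duality},
\[
P(H)=d\,|I(H)|^2 .
\]
To find $d$, recall that by the transfer $\pi_*H_2(X)$ has finite index in
$H_2(Y)$, and
\[
\pi_*\alpha\cdot\pi_*\beta=\sum_{h\in H}\alpha\cdot h\beta
\qquad(\alpha,\beta\in H_2(X)).
\]

In case (a), $\pi_*\alpha=\pi_*(-\alpha)$ for all $\alpha$. So $H_2(Y)$ is
finite and $d=1$.

In case (b), $\pi_*$ multiplies a unimodular form of rank two by $|H|$.
Its image is thus a sublattice of $H_2(Y)/\Tors$ with determinant
$\pm|H|^2$. If $m$ is the index of this sublattice, then $d=(|H|/m)^2$. So
the integer $P(H)$ is a square.

It remains to see that $m=1$ if $H$ fixes a point. For a connected space
$Z$ with fundamental group $H$, Hopf's sequence
$\pi_2(Z)\to H_2(Z)\to H_2(H)\to0$ is exact \cite[II.5]{Brown}. Taking for
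$Z$ the boundary component $S^3/H$ gives $H_2(H)=0$. Taking $Z=Y$ then
shows that every class in $H_2(Y)$ is spherical, and so lifts to $X$.
\end{proof}

We apply this first to the homologically trivial subgroup.

\begin{lem}\label{cyclic}
Every isotropy group $H=K_x$ is cyclic.
\end{lem}

\begin{proof}
Let $V$ be the complexification of the local representation at $x$. No
nontrivial element has eigenvalue $1$ on $V$, so any one-dimensional
summand is faithful. It suffices to find such a summand. If $|H|$ is odd,
then all irreducible summands have odd dimension. As $\dim V=4$, one of
them has dimension $1$.

If $|H|$ is even, an involution $z\in H$ acts on $V$ as $-1$, so it is
unique and central. For $g\in H\setminus\{1\}$, the group
$\langle g,z\rangle$ is cyclic, generated by $g$ or by $gz$. Hence
$\Fix(g)=\Fix(z)$. The singular set of $H$ thus consists of four points
fixed by all of $H$, and Proposition~\ref{square}(b) reads
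\[
|H^{\ab}|^4=|H|^2\,|H^{\ab}|^2 .
\]
So $H$ is abelian, and $V$ is a sum of one-dimensional representations.
\end{proof}

\begin{prop}\label{one}
Condition \textup{(C1)} holds. If $K\ne1$, then $K$ has a type
$(n_1,\dots,n_s)$ as in Lemma~\ref{polyhedral}, and
$P(K)=(n_1\cdots n_s)^2$.
\end{prop}

\begin{proof}
Assume $K\ne1$, and let $\cC$ be the family of nontrivial isotropy groups
of $K$. They are cyclic, and they cover $K$ by \eqref{lefschetz}. If $K_x$
and $K_y$ share a nontrivial element, they have the same fixed set, and so
are equal. Thus each nontrivial element lies in exactly one member of
$\cC$.

Let $C\in\cC$, and put $F=\Fix(C)$, $N=N_K(C)$ and $w=|N:C|$. Each of the
four points of $F$ has isotropy group exactly $C$ in $K$. Hence $N/C$ acts
freely on $F$, and any element of $K$ taking a point of $F$ into $F$ lies
in $N$. So $w$ divides $4$, and exactly $4/w$ orbits of $K$ have isotropy
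conjugate to $C$. Both assertions will follow from Lemma~\ref{polyhedral}
once we show that $w\ne4$. Suppose that $w=4$.

\smallskip\noindent\textbf{Case 1:} $|C|$ is odd.
Let $C_p\le C$ have prime order $p$, and let $S$ be a Sylow $2$-subgroup
of $N$. The group $H=C_pS$ has order $4p$, and $F$ is a single $H$-orbit
with isotropy $C_p$. Every other isotropy group of $H$ meets the normal
subgroup $C_p$ trivially, so its order divides $4$. Thus $P(H)$ is $p$
times a power of $2$, contradicting Proposition~\ref{square}(b).

\smallskip\noindent\textbf{Case 2:} $|C|$ is even.
The involution $z\in C$ is central in $N$. Let $h\in N\setminus C$. If
$h^2=(hz)^2$ were nontrivial, the member of $\cC$ containing it would
contain $h$ and $hz$. It would then contain $z$ and equal $C$, which is
impossible. So every element of $N\setminus C$ is an involution, and
consequently inverts $C$. Since $w=4$, we can choose
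$h,h'\in N\setminus C$ with $hh'\notin C$. Then $hh'$ both inverts and
centralizes $C$, so $|C|=2$.

Now $N$ has order $8$ and contains seven involutions. Its isotropy groups
are cyclic, so it has $28$ singular points, forming seven orbits with
isotropy of order $2$. Thus $P(N)=2^7$, again contradicting
Proposition~\ref{square}(b).
\end{proof}

\begin{rem}
Case 1 covers the groups $\Z_p\rtimes\Z_4$, which
\cite[Lemma~4.5]{McCooey} treats by a relation in twisted cohomology. That
relation takes values in $H_0(Y;\widetilde{\Z_p})$, where a generator of
$\Z_4$ acts on the coefficients by $-1$. This group is zero, so that step
appears to need a further argument, which Case 1 supplies.
\end{rem}

\begin{prop}\label{two}
Condition \textup{(C2)} holds.
\end{prop}

\begin{proof}
We may assume $A\ne K\ne1$. Elements of $A\setminus K$ have no fixed
points. So $A$ and $K$ have the same isotropy groups, and every $A$-orbit
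is the union of two distinct $K$-orbits. Hence $P(A)^2=P(K)$. The isotropy
groups cover $K$, so $I(A)=K/[A,A]$. By Propositions~\ref{one}
and~\ref{square}(a),
\begin{equation}\label{index}
n_1\cdots n_s=|K:[A,A]|^2 .
\end{equation}
If $K$ is cyclic, the left side is $|K|^2$, and so $A$ is abelian.

Suppose that $K$ is not cyclic. Then $|K:[A,A]|\le|K^{\ab}|\le4$, while
the left side of \eqref{index} is $4n$ (with $n\ge2$), $18$, $24$ or $30$.
The only possibility is $K\cong D_4$ with $|[A,A]|=2$. In that case let
$t$ be a noncentral involution of $K$, and let $B$ be its centralizer in
$A$. The $A$-conjugates of $t$ lie in $t[A,A]$, so $|B|\ge8$. On the other
hand $B\cap K\cong D_2$. Thus $B\not\le K$, and \eqref{index} applies to
the action of $B$. Its left side is then $2\cdot2\cdot2$, which is not a
square.
\end{proof}

\begin{prop}\label{three}
Condition \textup{(C3)} holds.
\end{prop}

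\begin{proof}
Suppose that $g\in G\setminus A$ is an involution. Let $L$ be the pullback
of the Hopf line bundle from the first factor of $M$, and put
$E=L\oplus g^*L$. Since $\varphi(g)=\pm\sigma$, the Euler number of $E$ is
\[
\langle c_1(L)\cup g^*c_1(L),[M]\rangle=\pm1 .
\]
The fiber of $E$ at $x$ is $L_x\oplus L_{gx}$, and switching the summands
lifts $g$ to a complex linear involution of $E$.

Form $X$ and $Y=X/\langle g\rangle$ as in Proposition~\ref{square}. Choose
a continuous section $f$ of $L$ which has no zeros on the closures of the
deleted balls. Then $x\mapsto(f(x),f(gx))$ is an invariant section of $E$
with no zeros on those balls. The Euler number of $E$ therefore equals the
relative Euler number of $E|_X$ with this section on $\partial X$. Over
$X$, both the bundle and the section are pulled back from $Y$ by a
covering of degree two. So that number is even, a contradiction.
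\end{proof}

\begin{prop}\label{four}
Condition \textup{(C4)} holds.
\end{prop}

\begin{proof}
Suppose that an involution $u\in A\setminus K$ commutes with
$q\in G\setminus A$. Replacing $q$ by an odd power, we may assume that its
order is a power of $2$. That order is at least $4$ by (C3), so the
involution $z$ of $\langle q\rangle$ lies in $K$. Since
$-1\notin\varphi(\langle q\rangle)$, the group $B=\langle q,u\rangle$ is
$\langle q\rangle\times\langle u\rangle$. Its involutions are $z$, $u$ and
$uz$, and the last two have no fixed points. So the singular set of $B$ is
the four-point set $\Fix(z)$.

By \eqref{lefschetz}, each of $q$ and $qu$ fixes two points. As $u$ acts
freely, these two pairs are disjoint and $u$ switches the points of each.
The pairs are therefore the two singular orbits of $B$, with isotropy
groups $\langle q\rangle$ and $\langle qu\rangle$ of index $2$. Hence
$P(B)=|B|^2/4$, whereas $I(B)=B$. This contradicts
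Proposition~\ref{square}(a).
\end{proof}

We can now state and prove McCooey's theorem.

\begin{thm}\label{main}
For a finite group $G$ and a homomorphism $\varphi\colon G\to GL(2,\Z)$,
the following are equivalent.
\begin{enumerate}
\item $\varphi$ is the representation on $H_2$ of a locally linear,
orientation preserving, pseudofree action on $S^2\times S^2$.
\item $\varphi(G)\subset\Gamma$, and $(G,\varphi)$ is allowable.
\item $\varphi$ is the representation on $H_2$ of a linear, orientation
preserving, pseudofree action on $S^2\times S^2$.
\end{enumerate}
In particular, every finite group with an action as in \textup{(1)} has an
action as in \textup{(3)}.
\end{thm}

\begin{proof}
Propositions~\ref{one}--\ref{four} show that (1) implies (2), and
Proposition~\ref{construction} shows that (2) implies (3). Linear actions
are smooth, hence locally linear, so (3) implies (1).
\end{proof}

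\end{document}
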